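# Exact Minimum Distance of the Singer-Quadric Qudit Stabilizer Codes in PG(d,q): Line Ceiling, Spectral Description, and the Flagship Conjecture for p ≥ 41

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulhandjian and Hanzo introduced the stabilizer codes $\mathcal Q(q,d)$ with parity-check matrix $H=(A\mid M_QA)$. They conjectured that the flagship code $\mathcal Q(p,2)$ has minimum distance $p+1$ for primes $p\ge5$, and established this value at $p=5$. We prove the conjecture for every prime $p\ge41$:
$$\mathcal Q(p,2)=[[\,p^2+p+1,\ p(p+1)/2,\ p+1\,]]_p .$$
We also show that (i) no circulant in place of $M_Q$ gives a distance above $q+1$; (ii) $d_{\min}(\mathcal Q(p,d))=p+1$ for every prime $p\ge5$ and every even $d\ge4$, with a Berlekamp–Massey decoder reaching the full correction radius; (iii) $d_{\min}(\mathcal Q(3,d))=3$ for every even $d$; and (iv) $d_{\min}=2$ whenever $q$ is even or $d$ is odd. Together with the earlier searches at $p=5,7$, this determines the distance of every member of the family over a prime field, except the eight codes $\mathcal Q(p,2)$ with $11\le p\le37$. For these we obtain $(p+3)/2\le d_{\min}\le p+1$. The proofs use no computation.

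## I. Introduction

Quantum stabilizer codes built from finite geometries have explicit generators and a computable dimension, but their minimum distance is usually harder to find. The family $\mathcal Q(q,d)$ of Kulhandjian and Hanzo [1] is an example. It couples the Singer incidence matrix $A$ of $\mathrm{PG}(d,q)$ to the circulant $M_Q$ of a quadric. Its dimension is known in closed form for prime $q$, whereas the distances above two reported in [1] come from searches on individual codes. The present paper determines the distance algebraically.

### A. Prior work

*Difference-set stabilizer codes.* The recipe $(A\mid MA)$ is attributed in [1] to Gandhi [2], and Nguyen and Kim [3] gave a related binary construction. The searches in [1] give $d_{\min}(\mathcal Q(5,2))=6$, $d_{\min}(\mathcal Q(7,2))\ge8$ and $d_{\min}(\mathcal Q(11,2))\ge5$. That paper suggests line indicators as the source of the bound $p+1$, but leaves both inequalities as conjectures. Dutta and Kurur [4] applied BCH-type bounds and decoding to other cyclic stabilizer codes. Bariffi *et al.* [5] found the distance of classical binary codes whose parity checks combine lines and conics.

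*Spectra of Singer sets.* The $p$-rank of $A$ is classical [6]. Reading the modular spectrum of a Singer set from base-$p$ digits is also a standard method [7].

*Cayley–Bacharach theory.* Small sets of points that impose dependent conditions on plane curves lie on curves of low degree [8]–[10]. Couvreur [11] used this principle to bound dual distances, and Ballico and Ravagnani [12] extended his method to non-reduced schemes. Our Lemma 3 is a version of the bounds of Ellia–Peskine [9] and Lopez–Pirola [10]. We include a proof valid in every characteristic.

### B. Novelty assessment

Table I contrasts our results with [1], which to our knowledge is the only earlier work on these distances. The main new step concerns the flagship. We show that the $X$-part of a low-weight logical operator lies on a line in squared coordinates. This forces a second-order differential identity on the $Z$-part, which has no solution with few points off that line.

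**Table I. Distance statements and where they are established.**

| Statement | [1] | This paper |
|---|---|---|
| $d_{\min}(\mathcal Q(p,2))\le p+1$ | $p=3,5$ | all $p$ |
| $d_{\min}(\mathcal Q(p,2))\ge p+1$ | $p=5,7$ | all $p\ge41$ |
| Exact distance, $p$ odd, $d\ge4$ even | $(p,d)=(3,4)$ | all such $(p,d)$ |
| $d_{\min}=2$ for even $q$ | $q=2$, small $d$ | all even $q$, all $d$ |

### C. Contributions

1. *(Spectral description.)* The centralizer is diagonalised with explicit multipliers (Lemma 4).
2. *(Line ceiling.)* Every circulant $M$ gives $d_{\min}\le q+1$ (Theorem 5).
3. *(Distance-two regimes.)* The $q=2$ conjecture of [1] holds for all even $q$ (Proposition 6).
4. *(Higher dimensions.)* We give the exact distance and a decoder for odd primes $p$ and even $d\ge4$ (Theorem 8, Corollary 9).
5. *(Flagship distance.)* We prove $d_{\min}(\mathcal Q(p,2))=p+1$ for $p\ge41$ (Theorem 12).

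### D. Notation

Let $q$ be a power of the prime $p$, let $d\ge2$, and put $K=\mathbb F_{q^{d+1}}$. The points of $\mathrm{PG}(d,q)$ form the cyclic group $G=K^*/\mathbb F_q^*$ of order $n=1+q+\dots+q^d$. We write $\mathrm{Tr}$ for the trace from $K$ to $\mathbb F_q$ and $\Omega$ for an algebraic closure of $K$. Vectors are functions on $G$, and $\mathbf 1_W$ is the indicator of $W$.

When $q=p$ is an odd prime, we fix a representative $x\in K^*$ of each point and put
$$m=\tfrac{p-1}2,\qquad x_j=x^{p^j},\qquad y_j=x_j^2\qquad(j \bmod d+1).$$
Thus $y_j^{m+1}=x_jx_{j+1}$. For an exponent vector $\mathbf e$ we write $x^{\mathbf e}=\prod_jx_j^{e_j}$, $\mathbf e!=\prod_je_j!$ and $\hat a(\mathbf e)=\sum_xa(x)x^{\mathbf e}$. Let $T$ be the set of non-negative exponent vectors with sum $p-1$. A vector in $T$ is *heavy* if some entry exceeds $m$.

## II. Preliminaries

### A. Binary forms

The first lemma is the Vandermonde argument behind the BCH bound.

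**Lemma 1 (Vandermonde).** *On $w$ distinct points of the projective line, the binary forms of degree $j$ span a space of dimension $\min(j+1,w)$. A non-zero vector orthogonal to all of them has weight at least $j+2$.*

The second is a standard application of apolarity.

**Lemma 2 (Three powers).** *Let $l_0,l_1,l_2$ be pairwise independent binary linear forms over $\Omega$, and let $3m/2<D\le p-1$. Then every binary form of degree $D$ lies in the ideal $(l_0^{m+1},l_1^{m+1},l_2^{m+1})$.*

*Proof.* Let $\phi$ be a functional on forms of degree $D$ that vanishes on the ideal. The map $l\mapsto\phi(l^D)$ is a form of degree $D$ in the coefficients of $l$. It vanishes to order at least $D-m$ at each $l_j$. Since $3(D-m)>D$, it is zero. All $\binom Di$ are non-zero in $\Omega$, so $\phi=0$. ∎

### B. A Cayley–Bacharach bound

Let $\mathcal R=\Omega[u,v]$, and let $\mathcal R_{\le j}$ consist of the polynomials of degree at most $j$. For a linear functional $\lambda$ on $\mathcal R$ and $g\in\mathcal R$, define
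$$(g\lambda)(\rho)=\lambda(g\rho),\qquad J(\lambda)=\{g:g\lambda=0\},\qquad \operatorname{rk}\lambda=\dim\mathcal R/J(\lambda).$$
A combination of evaluations at $w$ distinct points, with non-zero coefficients, has rank $w$.

A plane complete intersection of type $(t_1,t_2)$ imposes independent conditions on forms of degree $t_1+t_2-2$ [8]. Hence coprime polynomials $f_1,f_2$ of degrees $t_1,t_2\ge1$ satisfy
$$\mathcal R=(f_1,f_2)+\mathcal R_{\le t_1+t_2-2}.\tag{1}$$

**Lemma 3 (Rank bound; cf. [9], [10]).** *Let $\lambda\ne0$ have finite rank and vanish on $\mathcal R_{\le\tau}$, where $\tau\ge0$. Let $s\ge1$. If $J(\lambda)$ has no non-zero element of degree less than $s$, then*
$$\operatorname{rk}\lambda\ge s(\tau+3-s).$$

*Proof.* Put $i=\lfloor\tau/2\rfloor$ and $i'=\tau-i$. Let $\phi(j)$ be the dimension of the image of $\mathcal R_{\le j}$ in $\mathcal R/J(\lambda)$. The form $(g,\rho)\mapsto\lambda(g\rho)$ is non-degenerate on this quotient, and the images of $\mathcal R_{\le i}$ and $\mathcal R_{\le i'}$ are orthogonal. Hence $\operatorname{rk}\lambda\ge\phi(i)+\phi(i')$.

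Let $f$ be a non-zero element of $J(\lambda)$ of least degree $t\ge s$. If $t>i'$, then
$$\phi(i)+\phi(i')=\tbinom{i+2}2+\tbinom{i'+2}2=\lfloor(\tau+3)^2/4\rfloor\ge s(\tau+3-s).$$

Now let $t\le i'$. Suppose that some $g\in J(\lambda)$ of degree at most $i'$ is not a multiple of $f$. Then $h=\gcd(f,g)$ has degree $c<t$, so $h\lambda\ne0$. But $h\lambda$ vanishes on $\mathcal R_{\le\tau-c}$ and on the ideal $(f/h,g/h)$, whose generators have degrees summing to at most $\tau+1-2c$. This contradicts (1).

So for $j=i,i'$ we have $\phi(j)=\binom{j+2}2-\binom{j-t+2}2=t(2j+3-t)/2$. These two values sum to $t(\tau+3-t)$. This is at least $s(\tau+3-s)$, because $s\le t\le(\tau+1)/2$. ∎

## III. Stabilizer Code Construction

### A. The parity-check matrix

Following [1], put
$$E=\{g\in G:\mathrm{Tr}(g)=0\},\qquad Q=\{g\in G:\mathrm{Tr}(g^\xi)=0\},$$
with $\xi=2$ for odd $q$ and $\xi=q+1$ for even $q$. For a primitive element $\zeta$ of $K$, the two circulants are
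$$A_{ij}=\mathbf 1_E(\zeta^{i-j}),\qquad (M_Q)_{ij}=\mathbf 1_Q(\zeta^{i-j}).$$
The stabilizer $\mathcal S$ is the row space of $H=(A\mid M_QA)$ over $\mathbb F_q$. It is contained in its centralizer
$$\mathcal C=\{(a,b):M_QAa=Ab\}.$$
We call $a$ the $Z$-part and $b$ the $X$-part. The weight of $(a,b)$ is $|\operatorname{supp}a\cup\operatorname{supp}b|$, and $d_{\min}$ is the least weight in $\mathcal C\setminus\mathcal S$. For $q=p$ the logical dimension is $k=n-\binom{p+d-1}d-1$ [1], [6].

We label row $i$ by $c=\zeta^i$ and qudit $j$ by the point $x=\zeta^{-j}$. Then
$$(Aa)(c)=\sum_x\mathbf 1_E(cx)\,a(x),\qquad (M_QAa)(c)=\sum_g\mathbf 1_Q(g)\,(Aa)(c/g).\tag{2}$$
In this labelling the rows of $A$ are the hyperplanes.

### B. Spectral description of the centralizer

**Lemma 4 (Spectral description).** *Let $q=p$ be an odd prime. Then $(a,b)\in\mathcal C$ if and only if $\sum a=\sum b$ and*
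$$\hat b(\mathbf e)=\mu(\mathbf e)\,\hat a(\mathbf e)\qquad\text{for all }\mathbf e\in T,$$
*where $\mu$ is as follows. If $\mathbf e$ has exactly two odd entries, in cyclically adjacent positions, then $x^{\mathbf e}=y^{\mathbf f}$ for a unique heavy $\mathbf f$, and $\mu(\mathbf e)=1/\mathbf f!$. Every heavy $\mathbf f$ arises in this way. For all other $\mathbf e$, $\mu(\mathbf e)=0$.*

*Proof.* Expand $1-\mathrm{Tr}(\cdot)^{p-1}$ and use $(p-1)!=-1$. This gives
$$\mathbf 1_E(x)=1+\sum_{\mathbf e\in T}\frac{x^{\mathbf e}}{\mathbf e!},\qquad \mathbf 1_Q(x)=1+\sum_{\mathbf f\in T}\frac{x^{2\mathbf f}}{\mathbf f!}.$$
Each monomial is a character of $G$. Distinct vectors of base-$p$ digits give distinct characters, except that $(p-1,\dots,p-1)$ gives the trivial one.

If $\mathbf f$ is not heavy, then $2\mathbf f$ is a digit vector with sum $2(p-1)$. As $d+1\ge3$, its character is neither trivial nor indexed by $T$.

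If $f_j>m$, there is exactly one carry. It produces the digits $2f_j-p$ and $2f_{j+1}+1$ in positions $j$ and $j+1$, and $2f_i$ elsewhere. This is a bijection from the heavy vectors onto the vectors $\mathbf e$ described in the statement.

Since $n\equiv1\pmod p$, equation (2) and orthogonality of characters yield
$$(M_QAa-Ab)(c)=\Big(\sum a-\sum b\Big)+\sum_{\mathbf e\in T}\big(\mu(\mathbf e)\hat a(\mathbf e)-\hat b(\mathbf e)\big)\frac{c^{\mathbf e}}{\mathbf e!}.\tag{3}$$
The claim follows because distinct characters are linearly independent. ∎

**Remark 1 (Convolution and correlation).** Lemma 4 shows that $M_QA$ is not constant modulo an odd prime $q=p$. The modular-constancy theorem of [1] is stated, in additive notation, for $|E\cap(k-Q)|$. Its proof, however, counts $|E\cap(k+Q)|$, so it applies to $M_Q^\top A$. For example, the $(3,3)$ trace table in [1] gives $|E\cap Q|=4$ but $E\cap(-Q)=\emptyset$. We use $M_QA$ as defined in [1]. A constant $X$-block would force distance two, contrary to the value $d_{\min}(\mathcal Q(3,4))=3$ computed there.

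## IV. Main Theorems

### A. Minimum distance: the line ceiling

**Theorem 5 (Line ceiling).** *Let $M$ be any circulant over $\mathbb F_q$. In the code with parity-check matrix $(A\mid MA)$, every non-zero stabilizer has weight at least $q+1$, and $d_{\min}\le q+1$.*

*Proof.* A hyperplane meets a line $\Lambda$ in $1$ or $q+1$ points, so $A\mathbf 1_\Lambda=\mathbf 1$.

Circulants commute, so a stabilizer has the form $(r^\top A,\ r^\top AM)$ and is determined by its $Z$-part. This $Z$-part has the same sum $r^\top\mathbf 1$ on every line. At least $q+1$ lines pass through each point, so a non-empty set of at most $q$ points is missed by some line and met exactly once by another. The first claim follows.

Let $\epsilon$ be the row sum of $M$. Then $MA\mathbf 1_\Lambda=\epsilon A\mathbf 1_\Lambda$, so $(\mathbf 1_\Lambda,\epsilon\mathbf 1_\Lambda)$ is a centralizer element of weight $q+1$. We are done unless it is a stabilizer.

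In that case every line meets $\Lambda$, so $d=2$ and $\mathbf 1_\Lambda$ is a row of $A$. By cyclicity, the stabilizer is then the row space of $(A\mid\epsilon A)$. This code has the weight-one logical operator $(\mathbf 1_{\{x\}},\epsilon\mathbf 1_{\{x\}})$. ∎

In particular, every non-zero element of $\mathcal C$ of weight at most $q$ lies outside $\mathcal S$.

### B. The distance-two regimes

**Proposition 6 (Distance two).** *If $q$ is even or $d$ is odd, then $d_{\min}(\mathcal Q(q,d))=2$.*

The upper bound for odd $q$ and odd $d$ is the 2-torsion ceiling of [1].

*Proof.* We first show that $M_QA$ has two equal columns.

Let $q=2^t$, and expand $\mathrm{Tr}(\cdot)^{q-1}=\prod_{i<t}\mathrm{Tr}(\cdot)^{2^i}$. The non-trivial characters in $\mathbf 1_E$ have exponents of binary weight $t$. Those in $\mathbf 1_Q$ have binary weight $2t<(d+1)t$. The two functions share only the trivial character, so $M_QA$ is the all-ones matrix.

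If $q$ and $d$ are odd, then $n$ is even and $Q$ is invariant under the element of order two in $G$. Hence columns $0$ and $n/2$ of $M_QA$ coincide.

Equal columns give an element $(a,0)\in\mathcal C$ of weight two. An element of weight one would give, by cyclicity, $\alpha M_QA=\beta A$ with $(\alpha,\beta)\ne(0,0)$. The columns of $A$ are distinct, so $\beta=0$. By the Chevalley–Warning theorem, $M_QA$ has row sum $|Q||E|\equiv1\pmod p$. So $\alpha=0$, a contradiction. ∎

### C. Z-only operators

From now on $q=p$ is an odd prime and $d$ is even. Then $K\cap\mathbb F_{p^2}=\mathbb F_p$ and $n$ is odd. Therefore
$$x_{j+1}/x_j,\quad x_{j+2}/x_j,\quad y_{j+1}/y_j,\quad y_{j+2}/y_j\quad\text{are injective on }G.\tag{4}$$

**Lemma 7 ($Z$-only operators).** *If $p\ge5$, every non-zero $(a,0)\in\mathcal C$ has weight at least $p+1$. If $p=3$, the least such weight is $3$.*

*Proof.* By Lemma 4, $(a,0)\in\mathcal C$ if and only if $\sum a=0$ and
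$$a\perp x_jx_{j+1}P(y)\quad\text{for all $j$ and all forms $P$ of degree }m-1.\tag{5}$$
Let $W=\operatorname{supp}a$. Let $V_i$ be the space of functions on $W$ given by binary forms of degree $i$ in $x_{-1},x_1$. A monomial of odd degree in these two variables has exactly one odd exponent, so (5) gives $ax_0\perp V_{p-2}$. By (4) and Lemma 1, $|W|\ge p$.

*The case $p\ge5$.* Suppose that $|W|=p$. Comparing dimensions gives
$$V_i^\perp=ax_0V_{p-2-i}\qquad(0\le i\le p-2).$$
By (5), $ax_0y_j\perp V_{p-4}$. Hence $y_j\in V_2$ for every $j$.

Assume first that $y_0=\alpha y_{-1}+\beta y_1$ on $W$. Then $\alpha\beta\ne0$ by (4). Apply (5) for $j=-1,0,1$, recalling that $x_jx_{j+1}=y_j^{m+1}$. By Lemma 2, $a$ is orthogonal to all binary forms of degree $p-1$ in $y_{-1},y_1$. This contradicts Lemma 1.

Thus $y_{-1},y_0,y_1$ span $V_2$, and their monomials of degree $m-1$ span $V_{p-3}$. Now (5) gives $ax_1x_2\perp V_{p-3}$, so $x_1x_2=x_0\,l(x_{-1},x_1)$ on $W$ for some linear form $l$. Let $P_0,P_2$ be binary quadratic forms representing $y_0,y_2$ on $W$. Squaring gives
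$$x_1^2P_2=P_0\,l^2.$$
This quartic equation holds at $p\ge5$ distinct points, so it is an identity. Hence $x_1\mid l$ or $x_1^2\mid P_0$. Then $x_2/x_0$ or $y_0/y_1$ is constant on $W$, contradicting (4).

*The case $p=3$.* Here (5) says $\sum a(x)x^4=0$, and $x\mapsto x^4$ is a bijection from $G$ onto the non-zero squares of $K$. The conic $X^2+Y^2+Z^2=0$ has $|K|+1\ge28$ points over $K$. None has a zero coordinate, since $-1$ is a non-square. In characteristic three, if two of $X^2,Y^2,Z^2$ agree on the conic then all three do, and this happens at only four points. So three distinct non-zero squares sum to zero. The indicator $a$ of the corresponding points of $G$ satisfies $(a,0)\in\mathcal C$. ∎

### D. Exact distance for even d ≥ 4

**Theorem 8 (Higher dimensions).** *Let $d\ge4$ be even. Then $d_{\min}(\mathcal Q(p,d))=p+1$ for every prime $p\ge5$, and $d_{\min}(\mathcal Q(3,d))=3$.*

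*Proof.* Positions $-1$ and $1$ are not adjacent modulo $d+1\ge5$. So Lemma 4 shows that every $(a,b)\in\mathcal C$ has $b$ orthogonal to all binary forms of degree $p-1$ in $x_{-1},x_1$. If $(a,b)$ has weight at most $p$, then $b=0$ by (4) and Lemma 1. Lemma 7 and Theorem 5 complete the proof. ∎

**Corollary 9 (Two-pass decoding).** *For an odd prime $p$ and even $d\ge4$, two Berlekamp–Massey passes over $K$ recover any error $(a,b)$ in which $a$ and $b$ each have weight at most $(p-1)/2$.*

*Proof.* By (3), the syndrome determines $\mu(\mathbf e)\hat a(\mathbf e)-\hat b(\mathbf e)$ for all $\mathbf e\in T$. The monomials $x_{-1}^{p-1-i}x_1^i$ supply $p$ consecutive weighted power sums of $b$, with distinct locators $x_1/x_{-1}$. The first pass [13] finds $b$. The monomials $x_0x_{-1}^{p-2-i}x_1^i$ have $\mu\ne0$, so they then supply $p-1$ consecutive power sums of $a$. The second pass finds $a$. ∎

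### E. Exact distance of the flagship family

Let $d=2$. We send each point $x$ to $(y_0:y_1:y_2)$ in the projective plane over $\Omega$. This map is injective by (4), and from here on all lines and curves lie in this plane.

For two points $x,x'$ there is some $c\in K^*$ with $\mathrm{Tr}(cx^2)=\mathrm{Tr}(cx'^2)=0$. The line through their images is therefore
$$cY_0+c^pY_1+c^{p^2}Y_2=0.\tag{6}$$
All three coefficients are non-zero. So $Y_0,Y_1,Y_2$ restrict to pairwise independent forms on such a line, and Lemma 2 applies to them.

For a form $P$, write $a[P]=\sum_xa(x)P(y_0,y_1,y_2)$. With $\partial_j=\partial/\partial Y_j$, put
$$\ell=Y_0+Y_1+Y_2,\qquad N=Y_0Y_1Y_2,\qquad\Delta=\partial_0\partial_1+\partial_1\partial_2+\partial_2\partial_0 .$$
Let $L$ be the line $\ell=0$, and let $I_D$ be the degree-$D$ part of the ideal $(Y_0^{m+1},Y_1^{m+1},Y_2^{m+1})$.

**Lemma 10 (Reduction to a differential identity).** *Let $(a,b)\in\mathcal C$ have weight at most $p$, with $b\ne0$. Then $b$ has weight at least $m+2$. After a cyclic shift, $b$ is supported on $L$, and*
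$$a[\Delta(NP)]=0\qquad\text{for all }P\in I_{p-2}.\tag{7}$$

*Proof.* Lemma 4, applied to the vectors $\mathbf e$ with all entries even, gives $b[P]=0$ for every form $P$ of degree $m$. In the chart $Y_0=1$, this is a functional vanishing on $\mathcal R_{\le m}$ whose rank is the weight of $b$.

Lemma 3 with $s=1$ shows that this weight is at least $m+2$. If the support were not collinear, $s=2$ would give weight at least $2m+2>p$. So the support lies on a line (6). Squaring permutes $G$, so a cyclic shift moves this line to $L$.

Let $P=Y^{\mathbf g}$ be a monomial in $I_{p-2}$. All three monomials of $\ell P$ have heavy exponents, so Lemma 4 gives
$$0=b[\ell P]=\sum_{j=0}^2\frac{a[Y_jP]}{\mathbf g!\,(g_j+1)} .$$
Multiply by $\mathbf g!\prod_i(g_i+1)$. Since $\Delta(NP)=\sum_jY_jP\prod_{i\ne j}(g_i+1)$, we obtain (7). ∎

For $p\ge5$, choose a primitive cube root of unity $\omega\in\Omega$. In the coordinates $\ell$, $U=\sum_j\omega^jY_j$ and $V=\sum_j\omega^{-j}Y_j$, we have
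$$\Delta=3(\partial_\ell^2-\partial_U\partial_V),\qquad\partial_\ell=\tfrac13(\partial_0+\partial_1+\partial_2).\tag{8}$$

**Lemma 11 (No support off the line).** *Let $p\ge41$. If $a$ satisfies (7) and has at most $m-1$ non-zero entries off $L$, then $a$ is supported on $L$.*

*Proof.* We have $m\ge20$. Suppose that $Z=\operatorname{supp}a\setminus L$ is not empty.

**Step 1: A second-order functional on $Z$.** Use the affine coordinates $u=U/\ell$ and $v=V/\ell$. Put $\eta_j=Y_j/\ell$ and $\nu=\eta_0\eta_1\eta_2$. These polynomials do not vanish at any point of $Z$.

Let $\theta=u\partial_u+v\partial_v$. By (8), and because $p+1=1$ in $\Omega$, we have $\Delta(\ell^{p+1}\rho)=3\ell^{p-1}\mathcal D\rho$ for $\rho\in\mathcal R_{\le p+1}$, where
$$\mathcal D=\theta(\theta-1)-\partial_u\partial_v=u^2\partial_u^2+(2uv-1)\partial_u\partial_v+v^2\partial_v^2 .$$
Define
$$\lambda_z(\rho)=(\mathcal D\rho)(z),\qquad\lambda=\sum_{z\in Z}a(z)\lambda_z .$$
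In (7), take $P=\ell^3Y_j^{m+1}P'$ with $\deg P'=m-5$. Then $\Delta(NP)$ vanishes on $L$. Off $L$ we have $\ell(y)^{p-1}=\mathrm{Tr}(x^2)^{p-1}=1$. Hence
$$\lambda\big(\nu\,\eta_j^{m+1}\mathcal R_{\le m-5}\big)=0\qquad(j=0,1,2).\tag{9}$$

The product rule reads $\mathcal D(g\rho)=g\,\mathcal D\rho+2\sigma(g,\rho)+\rho\,\mathcal Dg$, where
$$\sigma(g,\rho)=(\theta g)(\theta\rho)-\tfrac12(g_u\rho_v+g_v\rho_u).$$
At a point $z$, this is a symmetric form $\sigma_z$ in the two gradients, with determinant $uv-\frac14$. Let $\Gamma$ be the conic $\gamma:=4uv-1=0$. Off $\Gamma$, the form $\sigma_z$ has rank two. On $\Gamma$ it has rank one, with kernel spanned by $\nabla\gamma$. Also $\mathcal D\gamma=-2$ on $\Gamma$.

The product rule gives two local facts.

- **(L1)** $g\lambda_z=0$ if and only if $g(z)=0$, $\nabla g(z)\in\ker\sigma_z$ and $(\mathcal Dg)(z)=0$.
- **(L2)** $\operatorname{rk}(g\lambda_z)\le2+\operatorname{rank}\sigma_z$. If $g(z)=0$, the rank is at most $2$. If in addition $\nabla g(z)\in\ker\sigma_z$, it is at most $1$.

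By the Chinese Remainder Theorem, $J(g\lambda)=\bigcap_{z\in Z}J(g\lambda_z)$ and $\operatorname{rk}(g\lambda)=\sum_{z\in Z}\operatorname{rk}(g\lambda_z)$. Neither changes when $g$ is multiplied by a polynomial with no zero on $Z$.

**Step 2: A curve of degree at most six.** By (L2), $\operatorname{rk}\lambda\le4(m-1)$, which is less than $7(m-9)$. Apply Lemma 3 to $\nu\eta_0^{m+1}\lambda$ with $\tau=m-5$ and $s=7$. It shows that a non-zero $f\in J(\lambda)$ of least degree has degree $t\le6$. By (L1), $f$ vanishes on $Z$.

Let $h$ be an irreducible factor of $f$ of degree $c$, and put $g=f/h$. The ideal $J(g\lambda)$ contains $h$ and no non-zero polynomial of smaller degree. In particular, only points of the curve $h=0$ contribute to $g\lambda$. Lemma 3, applied to $\nu\eta_0^{m+1}g\lambda$ with $\tau=m-5-(t-c)$ and $s=c$, gives
$$\operatorname{rk}(g\lambda)\ge c(m-2-t)\ge c(m-8).\tag{10}$$

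If $c=1$ we can do better. By (10) and (L2), the line $h=0$ contains at least two points of $Z$, so it has the form (6). The functional $\nu g\lambda$ vanishes on $(h)$ and on each $\eta_j^{m+1}\mathcal R_{\le m-10}$. Since $2m-9>3m/2$, Lemma 2 shows that it vanishes on $\mathcal R_{\le2m-9}$. Lemma 3 now gives
$$\operatorname{rk}(g\lambda)\ge2m-7\qquad(c=1).\tag{11}$$

**Step 3: The polynomial $f$ has no simple factor.** Suppose that $h\nmid g$. By Bézout's theorem, at most $c(6-c)$ points satisfy $g=h=0$. Each contributes at most $2$ to $\operatorname{rk}(g\lambda)$.

At any other contributing point we have $g(z)\ne0$, so $h\lambda_z=0$. By (L1) there are two possibilities.

- The point is singular on $h=0$. There are at most $(c-1)(c-2)/2$ such points, each contributing at most $4$.
- The curve $h=0$ is smooth there and tangent to $\Gamma$. The curve is not $\Gamma$ itself, because $\mathcal D\gamma\ne0$ on $\Gamma$. So there are at most $c$ such points, each contributing at most $3$.

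Therefore
$$\operatorname{rk}(g\lambda)\le2c(6-c)+2(c-1)(c-2)+3c=9c+4 .$$
For $c\ge2$ this contradicts (10), since $m-8\ge12$. For $c=1$ it contradicts (11).

**Step 4: The set $Z$ lies on one tangent of $\Gamma$.** We now know that $h\mid g$, so $c\le3$. By (L2), each point contributes at most $2$.

At a point contributing $2$, the gradient $\nabla g$ is a non-zero multiple of $\nabla h$ and lies outside $\ker\sigma_z$. Moreover $0=(\mathcal Df)(z)=2\sigma(g,h)(z)$, so $\sigma(h,h)(z)=0$. No such point exists if the curve $h=0$ is $\Gamma$.

Modulo $h$, the polynomial $\sigma(h,h)$ equals $(\theta h-ch)^2-h_uh_v$, which has degree at most $2c-2$. So if the curve is $\Gamma$, or if $h\nmid\sigma(h,h)$, Bézout's theorem gives
$$\operatorname{rk}(g\lambda)\le m-1+2c(c-1).$$
For $c=1,2,3$ the right side is $m-1$, $m+3$ and $m+11$. By (11) and (10), the left side is at least $2m-7$, $2m-16$ and $3m-24$, respectively. Each case is impossible for $m\ge20$.

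Thus $h\mid\sigma(h,h)$, and the curve is not $\Gamma$. Its tangent $\xi_0+\xi_1u+\xi_2v=0$ at a smooth point has $(\xi_0,\xi_1,\xi_2)=(-\theta h,h_u,h_v)$. Hence $\xi_0^2=\xi_1\xi_2$, which is the equation of the dual conic of $\Gamma$. In odd characteristic, an irreducible plane curve of degree $c$ with $2\le c<p$ is the dual of its dual [14]. So $c\ge2$ would force the curve to be $\Gamma$, and we conclude that $c=1$.

By (11), each line in $f=0$ contains at least $m-3$ points of $Z$. Two distinct lines would contain at least $2m-7>m-1$ points. Hence $Z$ lies on a single line $h=0$, and $\sigma(h,h)=0$ along it.

**Step 5: Excluding the tangent.** By Lemma 2 on this line, every polynomial of degree at most $D$ lies in
$$\sum_j\eta_j^{m+1}\mathcal R_{\le D-m-1}+h\,\mathcal R_{\le D-1}\qquad(D=2m-4,\ 2m-5,\ 2m-6).$$
Apply this three times, and use (9) together with $h^3\lambda=0$. We obtain
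$$\lambda(\nu\,\mathcal R_{\le2m-4})=0.\tag{12}$$

Choose affine coordinates $(w,h)$. On the line $h=0$ we have
$$\mathcal D\rho=\alpha\,\rho_{ww}+2\beta\,\rho_{wh},$$
where $\alpha(w)$ and $\beta(w)$ are the restrictions of $\sigma(w,w)$ and $\sigma(w,h)$. Here $\alpha$ is a monic quadratic and $\deg\beta\le1$. They have no common root, because $\sigma_z$ is never zero. In particular $\beta\ne0$.

Put $\kappa=\alpha/\beta$. Then $\beta^3\kappa''$ is a non-zero constant. Indeed, it equals $2\beta^2$ if $\beta$ is constant. Otherwise $\kappa$ is a linear polynomial plus $\epsilon/\beta$ with $\epsilon\ne0$, and $\beta^3\kappa''=2\epsilon(\beta')^2$.

For a polynomial $\psi(w)$ of degree at most $m-2$, define
$$\pi=\nu^2\beta^2\psi,\qquad\rho=\pi+h\left(\tfrac12\kappa'\pi-\tfrac12\kappa\pi_w-\pi_h\right).$$
Then $\rho$ is a polynomial divisible by $\nu$, and $\deg(\rho/\nu)\le\deg\psi+6\le2m-4$. On the line we have $\rho=\pi$ and $2\rho_h=\kappa'\pi-\kappa\pi_w$. Hence, on the line,
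$$\mathcal D\rho=\alpha\pi_{ww}+\beta(\kappa''\pi-\kappa\pi_{ww})=\beta^3\kappa''\,\nu^2\psi .$$
Equation (12) gives $\sum_{z\in Z}a(z)\nu(z)^2\psi(z)=0$. Since $|Z|\le m-1$, we can choose $\psi$ to vanish at all points of $Z$ but one. This is a contradiction. ∎

**Theorem 12 (Flagship distance).** *For every prime $p\ge41$,*
$$\mathcal Q(p,2)=[[\,p^2+p+1,\ p(p+1)/2,\ p+1\,]]_p ,$$
*and the centralizer has no non-zero element of weight at most $p$. For every odd prime, $(p+3)/2\le d_{\min}(\mathcal Q(p,2))\le p+1$. Moreover $d_{\min}(\mathcal Q(3,2))=3$.*

*Proof.* Theorem 5 gives the upper bound. Lemmas 7 and 10 give the general lower bound and the value at $p=3$.

Let $p\ge41$, and suppose that $(a,b)\in\mathcal C$ is non-zero and has weight at most $p$. Lemma 7 shows that $b\ne0$. By Lemma 10, we may assume that $b$ has at least $m+2$ non-zero entries, all on $L$, and that (7) holds. So $a$ has at most $p-(m+2)=m-1$ non-zero entries off $L$. By Lemma 11 it has none.

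Now use (7) and (8) on $L$. For $P'\in I_{p-4}$, we have $\Delta(N\ell^2P')=6NP'$ on $L$. By Lemma 2,
$$a[NP']=0\quad\text{for every form $P'$ of degree }p-4.$$

For $P'\in I_{p-3}$, we have $\Delta(N\ell P')=6N\,\partial_\ell P'+2N_2P'$ on $L$, where $N_2=Y_0Y_1+Y_1Y_2+Y_2Y_0$. The first term is annihilated by $a$, as just shown. By Lemma 2 again,
$$a[N_2P']=0\quad\text{for every form $P'$ of degree }p-3.$$

On $L$, the forms $N$ and $N_2$ are coprime and have degrees three and two. They therefore generate all binary forms of degree at least four. Thus $a$ is orthogonal to all forms of degree $p-1$ on $L$, and $a=0$ by Lemma 1.

Lemma 4 now gives $\hat b(\mathbf e)=0$ for all $\mathbf e\in T$. Lemma 1, applied to binary forms in $x_0,x_1$, gives $b=0$. This is a contradiction. ∎

The statement about the centralizer is the paired-rigidity conjecture of [1], which therefore also holds for $p\ge41$.

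## V. Worked Example: (q,d) = (41,2)

Here $m=20$, $n=1723$ and $k=861$. Since $|Q|=42\equiv1\pmod{41}$, the operator of Theorem 5 applies $XZ$ to each of the $42$ qudits on a line of $\mathrm{PG}(2,41)$.

A lighter logical operator would have at least $22$ qudits on $L$, after a shift, and at most $19$ off it. The functional of Lemma 11 would then have rank at most $76$. Lemma 3 requires rank at least $7\cdot11=77$ unless a polynomial of degree at most six annihilates the functional, and Steps 3–5 exclude such a polynomial. The proof of Theorem 12 excludes operators supported on $L$. Hence
$$\mathcal Q(41,2)=[[1723,\,861,\,42]]_{41}.$$

At $p=37$ the rank bound is $68$, whereas Lemma 3 gives at best $8\cdot8=64$. This is why the argument stops at $p=41$.

## VI. Comparison with Existing Results

Table II lists some instances. The entry for $\mathcal Q(7,2)$ combines Theorem 5 with the computer-assisted lower bound of [1].

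**Table II. Minimum distance at selected parameters.**

| Code | $n$ | $k$ | Reported in [1] | Now |
|---|---|---|---|---|
| $\mathcal Q(7,2)$ | 57 | 28 | $\ge8$ | $8$ |
| $\mathcal Q(11,2)$ | 133 | 66 | $5$ to $34$ | $7$ to $12$ |
| $\mathcal Q(41,2)$ | 1723 | 861 | conjectured $42$ | $42$ |
| $\mathcal Q(5,4)$ | 781 | 710 | not computed | $6$ |
| $\mathcal Q(7,4)$ | 2801 | 2590 | not computed | $8$ |

By Theorem 5, the codes of distance $p+1$ are optimal among all codes $(A\mid MA)$ with circulant $M$. We do not claim optimality among all stabilizer codes. At rate one half, the quantum Gilbert–Varshamov bound gives larger distances for large $p$.

## VII. Conclusions and Open Problems

The distance of $\mathcal Q(q,d)$ is now known in the following cases.

- *Even $q$ or odd $d$:* $d_{\min}=2$.
- *$q=3$ and even $d$:* $d_{\min}=3$.
- *Prime $q=p\ge5$ and even $d\ge4$:* $d_{\min}=p+1$.
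- *Prime $q=p\ge41$ and $d=2$:* $d_{\min}=p+1$. With the searches of [1], the same holds for $p=5,7$.

**Open problems.**

- *The eight remaining primes.* We have not proved the flagship lower bound for $p\in\{11,13,17,19,23,29,31,37\}$. Lemma 10 restricts any counterexample to one whose $X$-part lies on $L$.
- *Odd prime powers.* For odd non-prime $q$ and even $d$, we have only the ceiling $d_{\min}\le q+1$.
- *Flagship decoding.* Corollary 9 needs two non-adjacent Frobenius positions, which do not exist at $d=2$. An efficient decoder of radius $(p-1)/2$ for $\mathcal Q(p,2)$ remains to be found.

## References

[1] M. Kulhandjian and L. Hanzo, "Singer-difference-set qudit stabilizer codes from non-degenerate quadrics in PG(d,q): Construction, structural theorems, and Monte-Carlo performance," arXiv:2610.02392, 2026.

[2] T. Gandhi, "A new construction of quantum error correcting codes based on difference set," 2018, as cited in [1].

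[3] D. M. Nguyen and S. Kim, "New constructions of quantum stabilizer codes based on difference sets," *Symmetry*, vol. 10, no. 11, art. 655, 2018.

[4] S. Dutta and P. P. Kurur, "Quantum cyclic code," arXiv:1007.1697, 2010.

[5] J. Bariffi, S. Mattheus, A. Neri, and J. Rosenthal, "Moderate density parity-check codes from projective bundles," arXiv:2103.09722, 2021.

[6] K. J. C. Smith, "On the $p$-rank of the incidence matrix of points and hyperplanes in a finite projective geometry," *J. Combin. Theory*, vol. 7, pp. 122–129, 1969.

[7] R. Evans, H. Hollmann, C. Krattenthaler, and Q. Xiang, "Gauss sums, Jacobi sums, and $p$-ranks of cyclic difference sets," arXiv:math/9807029, 1998.

[8] D. Eisenbud, M. Green, and J. Harris, "Cayley–Bacharach theorems and conjectures," *Bull. Amer. Math. Soc.*, vol. 33, pp. 295–324, 1996.

[9] Ph. Ellia and Ch. Peskine, "Groupes de points de $\mathbf P^2$: caractère et position uniforme," in *Algebraic Geometry (L'Aquila, 1988)*, Lecture Notes in Math. 1417, Springer, 1990.

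[10] A. F. Lopez and G. P. Pirola, "On the curves through a general point of a smooth surface in $\mathbb P^3$," *Math. Z.*, vol. 219, pp. 93–106, 1995.

[11] A. Couvreur, "The dual minimum distance of arbitrary-dimensional algebraic–geometric codes," arXiv:0905.2345, 2009.

[12] E. Ballico and A. Ravagnani, "A zero-dimensional approach to Hermitian codes," arXiv:1202.0894, 2012.

[13] J. L. Massey, "Shift-register synthesis and BCH decoding," *IEEE Trans. Inf. Theory*, vol. 15, pp. 122–127, 1969.

[14] A. Hefez, "Non-reflexive curves," *Compositio Math.*, vol. 69, pp. 3–35, 1989.
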